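\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Quasi-geostrophic limit with non-uniform stratification]
{The quasi-geostrophic limit of ideal fluids with non-uniform stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the quasi-geostrophic approximation of the 3-D inviscid Boussinesq equations for large, ill-prepared data and a height-dependent buoyancy frequency $N(z)$. The profile is any smooth function with bounded derivatives that stays away from zero and from the Coriolis parameter. In the whole space, a half-space or an infinite layer, the lifespan tends to infinity in the limit, and the solutions converge at an algebraic rate. The main step is a Strichartz estimate for inertia-gravity waves whose range of exponents is optimal up to the endpoint. It comes from a Schr\"odinger equation with two parameters, the frequency and the horizontal wave number: we freeze the first and integrate the spectral density in the second.
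\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the 3D inviscid Boussinesq equations for a rapidly rotating, strongly stratified fluid in $D=\R^2\times I$:
\begin{equation}\label{eq:B}
\left\{\begin{aligned}
&\pa_tu+u\cdot\nabla u+\frac f\ep\,e_3\times u+\nabla p=\frac b\ep\,e_3,\\
&\pa_tb+u\cdot\nabla b+\frac{N(z)^2}{\ep}\,w=0,\qquad \dv u=0,\qquad w|_{\pa D}=0.
\end{aligned}\right.
\end{equation}
Here $I$ is $\R$, $(0,\infty)$ or $(0,1)$, and points of $D$ are written $(x,z)$. The velocity $u=(v,w)$ has horizontal part $v$ and vertical part $w$, and $b$ is the buoyancy fluctuation. The constant $f\ge0$ is the Coriolis parameter, and $N(z)$ is the buoyancy frequency of the rest state. Formally, as $\ep\to0$, one finds $v=\nabla_h^\perp\psi$, $w=0$ and Charney's quasi-geostrophic equation \cite{Cha,Ped}
\begin{equation}\label{eq:QG}
\pa_tq+\nabla_h^\perp\psi\cdot\nabla_hq=0,\qquad
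q=\Delta_h\psi+\pa_z\Big(\frac{f^2}{N(z)^2}\pa_z\psi\Big),\qquad f\pa_z\psi|_{\pa D}=0.
\end{equation}
This is the basic model for large-scale motion in the ocean and the atmosphere. For $f=0$ it reduces to the 2D Euler equations in each horizontal plane.

Bourgeois and Beale \cite{BB} justified \eqref{eq:QG} for well-prepared data, that is, data carrying almost no fast waves. General data produce inertia-gravity waves of amplitude one and frequency $1/\ep$, and these are well understood when $N$ is constant. In periodic geometries they can be averaged out \cite{EM,BLT}. In $\R^3$ they disperse, which gives strong convergence on long time intervals. We refer to \cite{Dut,Chv} for $f>0$, to \cite{Wid,LT,Tak} for $f=0$, and to \cite{DMX} for a recent small-data result.

The stratification of a real fluid is far from uniform, and \eqref{eq:QG} is normally used with a variable coefficient. Common profiles include:
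\begin{itemize}
\item the exponential ocean, $N(z)=N_0e^{z/d}$ on $I=(0,1)$;
\item a thermocline, $N(z)^2=N_0^2+N_1^2\operatorname{sech}^2((z-z_0)/d)$, which traps waves;
\item a layered fluid, in which $N$ is periodic, quasi-periodic or irregular.
\end{itemize}
Two difficulties then appear. The derivative $\pa_z$ does not commute with the terms of size $1/\ep$, so the usual Sobolev estimates are not uniform in $\ep$. More seriously, there is no dispersion relation to which stationary phase could be applied. Well-posedness and normal modes for variable $N$ are studied in \cite{DLS,Fra}, and weak limits for viscous flows with variable rotation in \cite{GS}. To our knowledge, the dispersive estimate for general $N$ and the validity of \eqref{eq:QG} for ill-prepared data have both remained open. We prove both here.

\subsection{Main results}
We regard $N$ as a function on $\R$ and assume:
\begin{itemize}
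\item[\textbf{(A1)}] $N$ is smooth and bounded, with bounded derivatives of all orders;
\item[\textbf{(A2)}] $\inf N>0$;
\item[\textbf{(A3)}] $\inf|N-f|>0$.
\end{itemize}
No monotonicity, smallness of $N'$ or behavior at infinity is required. The usual geophysical regime $\inf N>f$ is included.

Let $\bar b(z)=\int_0^zN^2$. We replace $b$ by the vertical displacement $\zeta$, defined by
\[
\bar b(z-\ep\zeta)=\bar b(z)+\ep b .
\]
The right-hand side is transported by $u$, so $\pa_t\zeta+u\cdot\nabla\zeta=w/\ep$. By Taylor's formula,
\begin{equation}\label{def:G}
\frac b\ep=-\frac{N^2\zeta}{\ep}+G,\qquad G=\zeta^2\int_0^1(1-s)(N^2)'(z-s\ep\zeta)\,ds .
\end{equation}
Let $P$ be the Leray projector, $U=(u,\zeta)$ and $\mathbb PU=(Pu,\zeta)$. Then \eqref{eq:B} is equivalent to
\begin{equation}\label{eq:U}
\pa_tU=\ep^{-1}LU+\mathcal N(U),
\end{equation}
where
\[
LU=\big(-P(fe_3\times u+N^2\zeta e_3),\,w\big),\qquad
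\mathcal N(U)=\mathbb P\big(-u\cdot\nabla U+(Ge_3,0)\big).
\]
We equip $L^2(D)^4$ with the inner product $\langle U,U'\rangle=\int u\cdot u'+N^2\zeta\zeta'$ and set
\begin{align*}
X^0&=\{U\in L^2:\ \dv u=0,\ w|_{\pa D}=0\},\\
X^2&=\{U\in X^0\cap H^2:\ \zeta|_{\pa D}=0,\ \pa_zv|_{\pa D}=0\},\\
X^3&=\{U\in X^2\cap H^3:\ \pa_z^2\zeta|_{\pa D}=0\}.
\end{align*}
Boundary conditions of this type go back to \cite{BB}. They are preserved by the flow and are void if $D=\R^3$. They hold whenever $\curl u$ and $b$ vanish near the walls.

The operator $L$ is bounded and skew-adjoint on $X^0$. Its kernel consists of the balanced fields
\begin{equation}\label{def:Y}
Y[\psi]=\big(\nabla_h^\perp\psi,\ 0,\ -fN^{-2}\pa_z\psi\big).
\end{equation}
Let $\Pi$ be the orthogonal projection of $L^2(D)^4$ onto $\ker L$. We call $Y[\psi]$ a solution of \eqref{eq:QG} when $\psi$ is one.

\begin{theorem}\label{thm:QG}
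Assume \textbf{\upshape(A1)--(A3)}. Let $U_0^\ep\in X^3$ satisfy $\|U_0^\ep\|_{H^3}\le M_0$ and $U_0^\ep\to U_0$ in $L^2$. Let $U^\ep\in C([0,T_\ep);X^3)$ be the maximal solution of \eqref{eq:U} with data $U_0^\ep$. Then $T_\ep\to\infty$ as $\ep\to0$.

Moreover, \eqref{eq:QG} has a solution $\bar U\in L^\infty_{loc}([0,\infty);H^3)$ with $\bar U(0)=\Pi U_0$ and the following property. For all $T<\infty$ and $4<r<\infty$ there is $C$ such that, for small $\ep$, we have $\|U^\ep\|_{L^\infty(0,T;H^3)}\le C$ and
\begin{equation}\label{est:rate}
\|\Pi U^\ep-\bar U\|_{L^\infty(0,T;L^2)}+\|(1-\Pi)U^\ep\|_{L^r(0,T;L^\infty)}
\le C\big(\ep^{1/r}+\|U_0^\ep-U_0\|_{L^2}\big).
\end{equation}
In particular, $U^\ep\to\bar U$ in $L^1(0,T;W^{1,\infty})$. If $f>0$, then $T_\ep\ge c\log\log(1/\ep)$ for small $\ep$, with $c=c(M_0,N,f,I)>0$.
\end{theorem}

The proof rests on the following linear estimate.

\begin{theorem}\label{thm:Str}
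Assume \textbf{\upshape(A1)--(A3)} and let $4<r\le\infty$. Then
\begin{equation}\label{est:Str}
\|e^{tL}(1-\Pi)U\|_{L^r(\R;L^\infty(D))}\le C_r\|U\|_{H^2}\qquad\text{for all }U\in X^2 .
\end{equation}
\end{theorem}

\begin{remark}
Estimate \eqref{est:Str} is false for $r<4$, already for constant $N$ in $\R^3$. It is false for every $r<\infty$ if $N=f$ on an interval, so (A3) cannot simply be dropped. Both facts are proved in Section \ref{sec:hom}. We do not treat the endpoint $r=4$, profiles that cross the value $f$, or buoyancy that varies along the walls.
\end{remark}

\begin{remark}
If $(u,b)$ solves \eqref{eq:B}, then $(\ep u,\ep b)(\ep t)$ solves the same system with parameter $1$. Thus Theorem \ref{thm:QG} also says that perturbations of size $\ep$ of a non-uniformly stratified rest state stay smooth for a time much longer than $1/\ep$.
\end{remark}

\subsection{Reformulation of the linearized system}
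Put
\[
V=N^2-f^2,\qquad \iota=\operatorname{sgn}V,\qquad V_+=\sup|V|,\qquad \Lambda=-|V|^{-1}\Delta,
\]
where $\Delta$ carries the Dirichlet condition. By (A3), $\iota$ is constant and $\inf|V|>0$. By (A2),
\begin{equation}\label{eq:neg}
V_+<f^2\qquad\text{if }\iota=-1.
\end{equation}
To a field $U$ we associate the two quantities
\begin{equation}\label{def:sigma}
q=\curl_hv-f\pa_z\zeta,\qquad
\sigma=|V|^{-1}\big(\pa_zv-\nabla_hw+f\nabla_h^\perp\zeta\big).
\end{equation}
For $U=Y[\psi]$, this $q$ is the one in \eqref{eq:QG}. Since $\dv u=0$, we have
\begin{equation}\label{eq:divcurl}
\dv_h\sigma=\Lambda w,\qquad \curl_h\sigma=|V|^{-1}\pa_zq-f\Lambda\zeta .
\end{equation}
The linear system $\pa_tU=LU$ reads
\[
\pa_tv+fv^\perp+\nabla_hp=0,\qquad \pa_tw+N^2\zeta+\pa_zp=0,\qquad \pa_t\zeta=w.
\]
The pressure drops out of the equations for $q$ and $\sigma$. Using $|V|\sigma^\perp=\pa_zv^\perp-\nabla_h^\perp w-f\nabla_h\zeta$, we find
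\begin{equation}\label{eq:lin}
\pa_tq=0,\qquad \pa_t\sigma+f\sigma^\perp=\iota\nabla_h\zeta,\qquad \pa_t\Lambda\zeta=\dv_h\sigma .
\end{equation}
Waves are the solutions with $q=0$. For them, \eqref{eq:divcurl} and \eqref{eq:lin} give
$\pa_t^2\Lambda\zeta=f\curl_h\sigma+\iota\Delta_h\zeta=-f^2\Lambda\zeta+\iota\Delta_h\zeta$, that is,
\begin{equation}\label{eq:wave}
\pa_t^2\zeta+\Omega^2\zeta=0,\qquad \Omega^2=f^2+\iota|\nabla_h|^2\Lambda^{-1}.
\end{equation}
A wave with horizontal wave vector $k$ and squared frequency $f^2+\iota c$ therefore has a vertical profile satisfying
\begin{equation}\label{eq:ODE}
-\phi''+|k|^2\Big(1-\frac{|V(z)|}{c}\Big)\phi=0,\qquad \phi|_{\pa I}=0.
\end{equation}

\subsection{The two-parameter Schr\"odinger equation}
\subsubsection{Overview}
The radial analogue of \eqref{eq:ODE} is the central object in the work of Miao, Ren and Zhang \cite{MRZ}, who prove $t^{-1}$ decay for axisymmetric linear perturbations of a class of columnar vortices. We take from that paper the reduction to an operator of the form $-V\Delta^{-1}$ and the idea of treating $(c,k)$ as two independent parameters. The time frequency depends on $c$ alone. Decay is then governed by a kernel obtained by freezing $c$ and integrating the spectral density, a product of two distorted Fourier basis functions, with respect to $k$.

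In \cite{MRZ} the basis is constructed region by region in the parameter plane, for an increasing $V$ with a prescribed tail. Under (A1)--(A3) no such description is available. At fixed $k$ the spectrum may contain eigenvalues, bands or a singular continuous part. We show that the density integrated in $k$ is nevertheless bounded.

\subsubsection{The resolvent estimate}
We move the $k$-integral into the complex plane. There the imaginary part of $\Omega$ has a sign, and an exact identity shows that it controls $\pa_z\phi$. This bounds the integrated resolvent kernel using only upper and lower bounds on $|V|$. The argument is a form of spectral averaging, familiar from random Schr\"odinger operators \cite{KS,CH}, and Kato's theory \cite{Kat} converts it into a space-time estimate.

For a single wave this would only give decay on fixed vertical planes. We therefore apply it to the tensor product of two waves that travel in different horizontal directions. The linear estimate then follows from the Whitney decomposition of Tao, Vargas and Vega \cite{TVV}. The control of $\pa_z\phi$ degenerates at low vertical frequency, but the inequality $\|\phi\|_{L^\infty_z}^2\le2\|\phi\|_{L^2_z}\|\pa_z\phi\|_{L^2_z}$ needs exactly this much.

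\subsubsection{The nonlinear problem}
System \eqref{eq:lin} has a conserved quadratic form equivalent to the squared $H^3$ norm, which gives energy estimates uniform in $\ep$. Norms adapted to a singular operator with variable coefficients were used for other limits in \cite{MS,DMS}. The passage from Strichartz estimates to long lifespans follows the pattern of \cite{Dut,Tak}.

\subsection{Notations}
The subscript $h$ refers to $x\in\R^2$. We write $v^\perp=(-v_2,v_1)$, $\nabla_h^\perp=(-\pa_2,\pa_1)$, $\curl_hv=\pa_1v_2-\pa_2v_1$ and $D_t=\pa_t+u\cdot\nabla$. A hat denotes the Fourier transform $x\to k$. Complex inner products are linear in the first entry. Constants in $\lesssim$ depend only on $N$, $f$, $I$ and $r$.

Section 2 derives both theorems from one frequency-localized estimate. Sections 3--5 prove that estimate, and the appendix contains the bounds on $\Pi$.

\section{Proof of main results assuming the frequency-localized estimate}

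\subsection{Preliminaries}
When there are walls, extend $v$ evenly and $w,\zeta$ oddly across them. For $j=2,3$, this identifies $X^j$ with the $H^j$ fields of these parities on $\R^3$ or $\R^2\times(\R/2\mathbb Z)$ that satisfy $\dv u=0$. Here we use that $\pa_z^2w=-\dv_h\pa_zv$ vanishes on $\pa D$ when $U\in X^3$. The projector $P$ becomes the usual Fourier multiplier, and
\begin{equation}\label{est:curl}
\|u\|_{H^j}\lesssim\|u\|_{L^2}+\|\curl u\|_{H^{j-1}} .
\end{equation}
Let $F\in H^j(D)$ vanish on $\pa D$. The curl of $P(Fe_3)$ is $(\pa_2F,-\pa_1F,0)$, whose odd extension lies in $H^{j-1}$ because $j\le3$. Hence $(P(Fe_3),0)\in X^j$, with norm $\lesssim\|F\|_{H^j}$. It follows that $L$ is bounded on $X^2$ and on $X^3$, and that $\mathcal N$ maps $X^3$ to $X^2$.

For fixed $\ep$, \eqref{eq:U} is thus an Euler system on a domain without boundary, plus the term $\ep^{-1}LU+(P(Ge_3),0)$. This term maps $X^3$ to itself and is Lipschitz on bounded subsets of $X^3$, both for the $H^3$ norm and for the $L^2$ norm. The classical energy method \cite[Chapter 3]{MB} gives a unique maximal solution
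\[
U\in C([0,T_\ep);X^3)\cap C^1([0,T_\ep);X^2),
\]
and $\|U\|_{H^3}$ is unbounded if $T_\ep<\infty$.

The next lemma is proved in the appendix.

\begin{lemma}\label{lem:Pi}
\begin{itemize}
\item[(1)] The fields $Y[\varphi]$ with $\varphi\in H^1(D)$ belong to $\ker L$, and those with $\varphi\in C_c^\infty(\overline D)$ are dense in $\ker L$. For every $U\in L^2$, the fields $U$ and $\Pi U$ have the same $q$.
\item[(2)] $\Pi$ is bounded from $X^2$ to $X^2$ and from $X^3$ to $H^3$.
\item[(3)] If $f>0$ and $U\in X^3$, then
\[
\|\Pi U\|_{W^{1,\infty}}\lesssim\big(1+\|U\|_{L^2}+\|q\|_{L^\infty}\big)\log\big(e+\|U\|_{H^3}\big).
\]
\end{itemize}
\end{lemma}

\subsection{Spectral calculus and proof of Theorem \ref{thm:Str}}
The operator $\Lambda$, with domain $H^2\cap H_0^1$, is self-adjoint in $\mathcal H=L^2(D;|V|\,dx\,dz)$, and
\begin{equation}\label{eq:form}
\|\Lambda^{1/2}\phi\|_{\mathcal H}=\|\nabla\phi\|_{L^2}\qquad(\phi\in H_0^1).
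\end{equation}
It commutes with horizontal translations, rotations and reflections. Functions of $(\nabla_h,\Lambda)$ are defined by the spectral theorem at each $k\ne0$. By \eqref{eq:form} we have $|\nabla_h|^2\Lambda^{-1}\le V_+$. In view of \eqref{eq:neg}, $\Omega^2$ is bounded and nonnegative, and its square root $\Omega$ satisfies
\begin{equation}\label{est:Om}
f+|\nabla_h|\Lambda^{-1/2}\lesssim\Omega\le f+|\nabla_h|\Lambda^{-1/2}\lesssim1 .
\end{equation}
We say that $g\in\mathcal H$ is \emph{$(\kappa,\lambda)$-localized} if $\hat g$ is supported in $\kappa\le|k|\le2\kappa$ and $\mathbf 1_{[0,4\lambda^2]}(\Lambda)g=g$.

\begin{proposition}\label{prop:loc}
Let $4<r\le\infty$ and $\kappa,\lambda>0$. If $g$ is $(\kappa,\lambda)$-localized, then
\[
\|e^{it\Omega}g\|_{L^r(\R;L^\infty)}\lesssim\lambda^{3/2}(\kappa/\lambda)^{1-2/r}\|g\|_{L^2}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:Str}]
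We first show that
\begin{equation}\label{est:scalar}
\|e^{it\Omega}g\|_{L^rL^\infty}+\|\pa_z\Lambda^{-1/2}e^{it\Omega}g\|_{L^rL^\infty}\lesssim\|(1+\Lambda)g\|_{L^2}.
\end{equation}
Split $g$ into pieces $g_{\kappa,\lambda}$ with $|k|\in[\kappa,2\kappa)$ and $\Lambda\in[\lambda^2,4\lambda^2)$, where $\kappa,\lambda\in2^{\mathbb Z}$. Only $\kappa\lesssim\lambda$ occurs. Let $\phi=\Lambda^{-1/2}e^{it\Omega}g_{\kappa,\lambda}$. Landau's inequality, applied to the odd extension of $\phi$, and the definition of $\Lambda$ give
\[
\|\pa_z\phi\|_{L^\infty}\lesssim\lambda\|\phi\|_{L^\infty}+\lambda^{-1}\|\pa_z^2\phi\|_{L^\infty},\qquad
\pa_z^2\phi=|\nabla_h|^2\phi-|V|\Lambda\phi .
\]
Proposition \ref{prop:loc} applies to $\phi$, $|\nabla_h|^2\phi$ and $\Lambda\phi$. The contribution of $g_{\kappa,\lambda}$ to the left side of \eqref{est:scalar} is therefore
\[
\lesssim\frac{\lambda^{3/2}}{1+\lambda^2}\Big(\frac\kappa\lambda\Big)^{1-2/r}\|(1+\Lambda)g\|_{L^2}.
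\]
This is summable over $\kappa\lesssim\lambda$, which proves \eqref{est:scalar}.

Now let $(v,w,\zeta)(t)=e^{tL}(1-\Pi)U$, and use the subscript $0$ for values at $t=0$. By Lemma \ref{lem:Pi} and \eqref{eq:lin}, this solution stays in $X^2$ and has $q=0$. Thus
\begin{equation}\label{eq:vrec}
\dv_hv=-\pa_zw,\qquad\curl_hv=f\pa_z\zeta,\qquad
v=|\nabla_h|^{-2}\pa_z\big(\nabla_hw-f\nabla_h^\perp\zeta\big).
\end{equation}
Define $g_\pm=\frac12|\nabla_h|^{-1}\Lambda^{1/2}(\Omega\zeta_0\mp iw_0)$. Solving \eqref{eq:wave} gives
\[
\zeta=\sum_\pm|\nabla_h|\Lambda^{-1/2}\Omega^{-1}e^{\pm it\Omega}g_\pm,\qquad
w=\sum_\pm\pm i|\nabla_h|\Lambda^{-1/2}e^{\pm it\Omega}g_\pm .
\]
So $\zeta$ and $w$ are sums of terms $e^{\pm it\Omega}g$, and by \eqref{eq:vrec} $v$ is a sum of terms $\pa_z\Lambda^{-1/2}e^{\pm it\Omega}g$. By \eqref{est:Om}, each $g$ is a bounded function of $(\nabla_h,\Lambda)$ applied to $g_\pm$. It remains to show that $\|(1+\Lambda)g_\pm\|_{L^2}\lesssim\|U\|_{H^2}$.

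By \eqref{est:Om}, this norm is bounded by a multiple of
\[
\|(1+\Lambda)\zeta_0\|_{L^2}+\big\|\Lambda^{1/2}|\nabla_h|^{-1}(w_0,f\zeta_0)\big\|_{L^2}
+\big\|\Lambda^{3/2}|\nabla_h|^{-1}(w_0,f\zeta_0)\big\|_{L^2}.
\]
The first term is $\lesssim\|\zeta_0\|_{H^2}$. The second is $\lesssim\|(v_0,w_0,\zeta_0)\|_{L^2}$ by \eqref{eq:form} and \eqref{eq:vrec}. For the third, \eqref{eq:divcurl} gives $\Lambda(w_0,f\zeta_0)=(\dv_h\sigma_0,-\curl_h\sigma_0)$. The boundary conditions of $X^2$ imply $\sigma_0\in H_0^1$, so this term is $\lesssim\|\nabla\sigma_0\|_{L^2}$ by \eqref{eq:form}. Lemma \ref{lem:Pi}(2) concludes the proof.
\end{proof}

\subsection{The uniform energy estimate}

\begin{proposition}\label{prop:energy}
There is $C_0\ge1$, independent of $\ep\in(0,1]$, with the following property. If $U\in C([t_0,t_1];X^3)$ solves \eqref{eq:U} and $\ep\|U\|_{H^3}\le1$ on $[t_0,t_1]$, then $\|\mathcal N(U)\|_{H^2}\le C_0\|U\|_{H^3}^2$ and
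\begin{equation}\label{est:energy}
\|U(t_1)\|_{H^3}\le C_0\|U(t_0)\|_{H^3}\exp\Big(C_0\int_{t_0}^{t_1}\|U\|_{W^{1,\infty}}\,dt\Big).
\end{equation}
\end{proposition}

\begin{proof}
For a large constant $K$, set
\[
F_1=|V|^{-1/2}\Delta\sigma,\quad F_2=\nabla\Lambda\zeta,\quad
\mathcal E=\langle U,U\rangle+K\|q\|_{H^2}^2+\|F_1\|_{L^2}^2+\iota\|F_2\|_{L^2}^2 .
\]

\emph{Step 1. $\mathcal E$ is equivalent to $\|U\|_{H^3}^2$ on $X^3$.}
The upper bound is clear. The odd extensions of $\sigma$ and $\zeta$ lie in $H^2$ and $H^3$, so Plancherel's theorem gives
\[
\|\sigma\|_{H^2}+\|\zeta\|_{H^3}\lesssim\|F_1\|_{L^2}+\|F_2\|_{L^2}+\|U\|_{H^2}.
\]
By \eqref{def:sigma}, $\curl u$ is a linear combination of $|V|\sigma$, $q$ and $\nabla\zeta$. Use \eqref{est:curl} and absorb $\|U\|_{H^2}$ by interpolation. This gives
\[
\|U\|_{H^3}\lesssim\|U\|_{L^2}+\|q\|_{H^2}+\|F_1\|_{L^2}+\|F_2\|_{L^2},
\]
which settles the case $\iota=1$. If $\iota=-1$, we use \eqref{eq:divcurl} and $\|\nabla\curl_h\sigma\|_{L^2}\le\|\Delta\sigma\|_{L^2}$ to get
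\[
\|F_2\|_{L^2}\le f^{-1}V_+^{1/2}\|F_1\|_{L^2}+C\|q\|_{H^2}.
\]
Since $f^{-1}V_+^{1/2}<1$ by \eqref{eq:neg}, $\mathcal E$ controls $F_1$, $F_2$ and $q$ when $K$ is large.

\emph{Step 2. The quadratic terms.}
Let $R$ denote any function with $\|R\|_{L^2}\lesssim\|U\|_{W^{1,\infty}}\|U\|_{H^3}$. A product $\pa^\alpha U\,\pa^\beta U$ with $|\alpha|,|\beta|\le3$ and $|\alpha|+|\beta|\le4$ is of type $R$. For $|\alpha|=|\beta|=2$ this is the Gagliardo--Nirenberg inequality $\|\nabla^2U\|_{L^4}^2\lesssim\|\nabla U\|_{L^\infty}\|U\|_{H^3}$.

As a function of $(z,\zeta)$, $G$ vanishes to second order at $\zeta=0$, and $\pa_\zeta^2G=(N^2)'(z-\ep\zeta)$. Its spatial derivatives of order at most $3$ are therefore bounded by such products and by $\ep|\nabla\zeta|^3\lesssim|\nabla\zeta|^2$. They are of type $R$, and the bound on $\mathcal N(U)$ follows.

Now repeat the derivation of \eqref{eq:lin} for \eqref{eq:U}, and apply the differential operators that define $F_1$ and $F_2$. The pressure drops out as before. Every commutator with $u\cdot\nabla$ is a sum of products of the above kind with bounded coefficients. We obtain
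\begin{align*}
D_t\pa^\alpha q&=R\qquad(|\alpha|\le2),\\
D_tF_1&=-\ep^{-1}\big(fF_1^\perp+\iota|V|^{1/2}\nabla_h\Lambda\zeta\big)+R,\\
D_tF_2&=\ep^{-1}\nabla\dv_h\sigma+R .
\end{align*}

\emph{Step 3. Cancellation of the singular terms.}
All right-hand sides above lie in $L^2$, and $u$ generates a Lipschitz measure-preserving flow of $D$. Hence $\frac d{dt}\|F\|_{L^2}^2=2\int F\cdot D_tF$ for each of these quantities. The terms of order $1/\ep$ in $d\mathcal E/dt$ add up to
\[
\frac{2\iota}{\ep}\int_D\big(-\Delta\sigma\cdot\nabla_h\eta+\nabla\eta\cdot\nabla\dv_h\sigma\big),\qquad\eta=\Lambda\zeta .
\]
For $\eta\in C_c^\infty(D)$ this integral vanishes, by integration by parts. It therefore vanishes for all $\eta\in H_0^1$. We do have $\Lambda\zeta\in H_0^1$, since $\zeta=\pa_z^2\zeta=0$ on $\pa D$. Finally, the skew-adjointness of $L$ gives $\frac d{dt}\langle U,U\rangle=2\langle\mathcal N(U),U\rangle$. Thus $d\mathcal E/dt\lesssim\|U\|_{W^{1,\infty}}\mathcal E$, and \eqref{est:energy} follows.
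\end{proof}

\subsection{Proof of Theorem \ref{thm:QG}}
Write $Z^\ep=\Pi U^\ep$ and $W^\ep=(1-\Pi)U^\ep$. In Steps 1 and 2 we suppose that
\begin{equation}\label{hyp}
T<T_\ep,\qquad\|U^\ep\|_{L^\infty(0,T;H^3)}\le M,\qquad1\le M\le1/\ep .
\end{equation}
Then $Z^\ep$ and $W^\ep$ are $O(M)$ in $H^3$, by Lemma \ref{lem:Pi}.

\smallskip
\emph{Step 1. The waves.}
The projection $\Pi$ commutes with $L$, and $\mathcal N(U^\ep)\in X^2$. Duhamel's formula, Theorem \ref{thm:Str} and Minkowski's inequality give
\begin{equation}\label{est:W}
\|W^\ep\|_{L^r(0,T;L^\infty)}\lesssim\ep^{1/r}(1+T)M^2 .
\end{equation}
Since $H^3\subset C^{1,1/2}$, we have $\|W\|_{W^{1,\infty}}\lesssim\|W\|_{L^\infty}^{1/3}\|W\|_{H^3}^{2/3}$. Taking $r=5$, we obtain
\begin{equation}\label{est:W1}
\int_0^T\|W^\ep\|_{W^{1,\infty}}\,dt\lesssim\ep^{1/15}\big((1+T)M\big)^{4/3}.
\end{equation}

\smallskip
\emph{Step 2. The balanced part.}
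We omit the superscript $\ep$, and denote the velocities of $Z$ and $W$ by $(v_Z,0)$ and $u_W$. Note that $\dv_hv_Z=0$. Balanced fields have $w=0$, so $\Pi(Ge_3,0)=0$. Applying $\Pi$ to \eqref{eq:U} gives
\begin{equation}\label{eq:Z}
\pa_tZ+\Pi(v_Z\cdot\nabla_hZ)=-\Pi(u_W\cdot\nabla U)-\Pi(v_Z\cdot\nabla_hW).
\end{equation}
We claim that the right-hand side is $O(M\|W\|_{L^\infty})$ in $L^2$. This is clear for the first term. For the second, let $\varphi\in C_c^\infty(\overline D)$. Since $W$ is orthogonal to $Y[v_Z\cdot\nabla_h\varphi]$,
\[
\langle v_Z\cdot\nabla_hW,Y[\varphi]\rangle=\big\langle W,\ Y[v_Z\cdot\nabla_h\varphi]-v_Z\cdot\nabla_hY[\varphi]\big\rangle .
\]
By \eqref{def:Y}, the second entry on the right is pointwise $O(|\nabla v_Z||\nabla_h\varphi|)$. The pairing is thus $O(M\|W\|_{L^\infty}\|Y[\varphi]\|_{L^2})$, and the claim follows from Lemma \ref{lem:Pi}(1).

Suppose now that \eqref{hyp} holds for all small $\ep$, with $T$ and $M$ fixed. Subtract the equations \eqref{eq:Z} for two parameters $\ep,\ep'$ and pair with $d=Z^\ep-Z^{\ep'}$. Since $\Pi d=d$ and $\langle v_Z\cdot\nabla_hd,d\rangle=0$,
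\[
\frac d{dt}\langle d,d\rangle\lesssim M\|d\|_{L^2}^2+M\big(\|W^\ep\|_{L^\infty}+\|W^{\ep'}\|_{L^\infty}\big)\|d\|_{L^2}.
\]
By \eqref{est:W} and Gronwall's lemma, $Z^\ep$ converges in $C([0,T];L^2)$ to some $\bar U=(\bar v,0,\bar\zeta)\in L^\infty(0,T;H^3)$. Letting $\ep'\to0$ gives \eqref{est:rate}. Interpolation and \eqref{est:W1} show that
\begin{equation}\label{conv}
U^\ep\to\bar U\quad\text{in }L^1(0,T;W^{1,\infty}).
\end{equation}
The limit lies in $\ker L$, satisfies $\bar\zeta|_{\pa D}=0$, and solves
\begin{equation}\label{eq:lim}
\pa_t\bar U+\Pi(\bar v\cdot\nabla_h\bar U)=0,\qquad\bar U(0)=\Pi U_0 .
\end{equation}
Taking the quantity $q$ of this equation and using Lemma \ref{lem:Pi}(1), we get
\[
\pa_t\bar q+\bar v\cdot\nabla_h\bar q=f\pa_z\bar v\cdot\nabla_h\bar\zeta .
\]
The right-hand side is a multiple of $\nabla_h^\perp\pa_z\psi\cdot\nabla_h\pa_z\psi=0$. Hence $\bar U$ solves \eqref{eq:QG}.

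It remains to prove \eqref{hyp} for every $T$, with $M$ independent of $\ep$.

\smallskip
\emph{Step 3. Long-time bounds for $f>0$.}
We use two exact conservation laws. The function $\vartheta=z-\ep\zeta$ is transported. Therefore
\[
\Phi=\ep^{-2}\int_\vartheta^z\big(\bar b(s)-\bar b(\vartheta)\big)\,ds
\]
satisfies $D_t\Phi=-bw/\ep$, and $\int(|u|^2+2\Phi)$ is constant. Since $\Phi$ is comparable to $\zeta^2$, we get $\|U^\ep(t)\|_{L^2}\lesssim M_0$.

Next, $\omega_a=\curl u+fe_3/\ep$ satisfies $D_t\omega_a=\omega_a\cdot\nabla u+\ep^{-1}\nabla b\times e_3$. Since $b$ is a function of $z$ and $\vartheta$, we have $(\nabla b\times e_3)\cdot\nabla\vartheta=0$. This gives Ertel's theorem: the quantity
\[
\omega_a\cdot\nabla\vartheta-f/\ep=q-\ep\,\curl u\cdot\nabla\zeta
\]
is transported. Under \eqref{hyp} we thus have $\|q(t)\|_{L^\infty}\lesssim M_0+\ep M^2$.

Take $M=\ep^{-1/40}$ with $\ep$ small, and let $T\le\log(1/\ep)$ be such that \eqref{hyp} holds. Then $\ep M^2\le1$, and the integral in \eqref{est:W1} is at most $1$. By Proposition \ref{prop:energy} and Lemma \ref{lem:Pi}(3), the function $y=\log(e+\|U^\ep\|_{H^3})$ satisfies $y(t)\le C_1+C_1\int_0^ty$ on $[0,T]$, where $C_1$ depends on $M_0$ but not on $\ep$ or $T$. Hence
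\begin{equation}\label{est:dexp}
\|U^\ep(t)\|_{H^3}\le\exp\big(C_1e^{C_1t}\big).
\end{equation}
For $t\le(2C_1)^{-1}\log\log(1/\ep)$ and small $\ep$, the right-hand side is less than $M/2$. By continuity, the solution exists and satisfies \eqref{est:dexp} up to that time. This proves the theorem for $f>0$.

\smallskip
\emph{Step 4. Long-time bounds for $f=0$.}
Let $T^*$ be the supremum of the times $T$ for which \eqref{hyp} holds, with some fixed $M$, for all small $\ep$. Proposition \ref{prop:energy}, the embedding $H^3\subset W^{1,\infty}$ and a continuity argument give $c_0>0$ such that, for $K\ge1$ and $\ep\le c_0/K$,
\begin{equation}\label{est:local}
\|U^\ep(t_0)\|_{H^3}\le K\quad\Longrightarrow\quad\|U^\ep\|_{H^3}\le2C_0K\ \text{ on }[t_0,t_0+c_0/K].
\end{equation}
In particular $T^*>0$. Suppose that $T^*<\infty$. Step 2 gives a limit $\bar U=(\bar v,0,0)$ on $[0,T^*)$, and \eqref{eq:lim} says that $\bar v(\cdot,z)$ solves the 2D Euler equations for every $z$. We claim that $\|\bar U\|_{W^{1,\infty}(D)}$ is bounded on $[0,T^*)$.

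In this paragraph norms are taken on horizontal planes. The trace theorem bounds $\nabla^j\bar v(0)$, $j\le2$, in $L^2\cap L^4$, uniformly in $z$. On each plane $\|\bar v\|_{L^2}$ and $\|\bar q\|_{L^\infty}$ are conserved, and we have the classical inequalities
\begin{gather*}
\frac d{dt}\|\nabla_h\bar q\|_{L^4}\le\|\nabla_h\bar v\|_{L^\infty}\|\nabla_h\bar q\|_{L^4},\\
\|\bar v\|_{W^{1,\infty}(\R^2)}\lesssim\big(1+\|\bar v\|_{L^2}+\|\bar q\|_{L^\infty}\big)\log\big(e+\|\nabla_h\bar q\|_{L^4}\big).
\end{gather*}
So $\|\nabla_h\bar q\|_{L^4}$ and $\|\bar v\|_{W^{1,\infty}(\R^2)}$ are bounded, uniformly in $z$ and $t<T^*$. For the vertical derivative, let $d=\bar v(\cdot,z)-\bar v(\cdot,z')$ and $\delta=\|d\|_{L^2}+\|\curl_hd\|_{L^4}$. Then $\|d\|_{L^\infty}\lesssim\delta$ and $\delta(0)\lesssim M_0|z-z'|$. The velocity and vorticity equations give
\[
\frac{d\delta}{dt}\le\|\nabla_h\bar v(\cdot,z')\|_{L^\infty}\|d\|_{L^2}+\|\nabla_h\bar q(\cdot,z')\|_{L^4}\|d\|_{L^\infty}\le C\delta .
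\]
Thus $\pa_z\bar v$ is bounded on $[0,T^*)\times D$, which proves the claim.

By the claim, \eqref{conv} and \eqref{est:energy}, there is $K\ge1$ such that $\limsup_{\ep\to0}\|U^\ep(T)\|_{H^3}<K$ for every $T<T^*$. Applying \eqref{est:local} at a time $T>T^*-c_0/K$ contradicts the definition of $T^*$. Hence $T^*=\infty$, and the theorem is proved. \qed

\subsection{The homogeneous case and sharpness}\label{sec:hom}
Let $D=\R^3$ and let $N\ne f$ be constant. Then $\Omega$ is the Fourier multiplier
\[
\omega(k,\xi_3)=\Big(\frac{N^2|k|^2+f^2\xi_3^2}{|k|^2+\xi_3^2}\Big)^{1/2}.
\]
On $E=\{1\le|k|\le2,\ |\xi_3|\le\delta\}$ we have $\omega=N+O(\delta^2)$. Let $\zeta_0$ have full Fourier transform $\mathbf 1_E$, let $w_0=0$, and define $v_0$ by \eqref{eq:vrec}. Then $\Pi U_0=0$ and $\|U_0\|_{H^2}\lesssim\delta^{1/2}$, while
\[
\zeta(t,0)=c\,\delta\big(\cos Nt+O(|t|\delta^2)\big).
\]
Thus \eqref{est:Str} implies $\delta^{1-2/r}\lesssim\delta^{1/2}$ for small $\delta$, which forces $r\ge4$.

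Next suppose that $N=f>0$ on an open interval $I'\subset I$. For $\varphi\in C_c^\infty(\R^2\times I')$, the field
\[
(v,w,\zeta)=e^{ift}\big(f\nabla_h^\perp\pa_z\varphi-if\nabla_h\pa_z\varphi,\ \ if\Delta_h\varphi,\ \ \Delta_h\varphi\big)
\]
solves the linear system with $p=0$ and $q=0$. It is periodic in time, so \eqref{est:Str} fails for all $r<\infty$.

\section{Behavior of the Schr\"odinger equation at complex wave numbers}

We now turn to Proposition \ref{prop:loc}. No regularity of $V$ is used in Sections 3--5.

Let $\mathfrak h=L^2(I;|V|\,dz)$, with inner product $(\cdot,\cdot)$. We replace $|k|^2$ by a complex number $a$ with $\Re a>0$ and set
\[
\Lambda_a=|V|^{-1}(-\pa_z^2+a),\qquad\mathcal T(a)=f^2+\iota a\Lambda_a^{-1},
\]
with the Dirichlet condition on $\pa I$. The inverse $\Lambda_a^{-1}=(-\pa_z^2+a)^{-1}|V|$ is holomorphic in $a$, with values in the bounded operators from $\mathfrak h$ to $H^2\cap H_0^1(I)$. Equation \eqref{eq:ODE} is the eigenvalue equation $a\Lambda_a^{-1}\phi=c\phi$ at $a=|k|^2$.

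\begin{lemma}\label{lem:T}
For $\Re a>0$ and $\phi\in\mathfrak h$ we have $\mathcal T(\bar a)=\mathcal T(a)^*$, $\|a\Lambda_a^{-1}\|\le V_+$ and
\[
\Re(\mathcal T(a)\phi,\phi)\ge0,\qquad
\iota\Im(\mathcal T(a)\phi,\phi)=\Im a\,\|\pa_z\Lambda_a^{-1}\phi\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
The unitary map $\phi\mapsto|V|^{1/2}\phi$ from $\mathfrak h$ to $L^2(I)$ turns $a\Lambda_a^{-1}$ into $|V|^{1/2}a(-\pa_z^2+a)^{-1}|V|^{1/2}$. This gives the adjoint relation. It also gives the norm bound, since $|a|\le|a+\mu|$ for $\mu\ge0$. With $\eta=\Lambda_a^{-1}\phi$, an integration by parts yields
\[
(a\Lambda_a^{-1}\phi,\phi)=a\int_I\eta\,\overline{(-\eta''+a\eta)}\,dz=a\|\eta'\|_{L^2}^2+|a|^2\|\eta\|_{L^2}^2 .
\]
This proves the formula for the imaginary part, and the sign of the real part when $\iota=1$. When $\iota=-1$, the sign follows from the norm bound and \eqref{eq:neg}.
\end{proof}

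By Lemma \ref{lem:T}, $\mathcal T(a)+\mu$ is invertible for $\mu>0$, and its inverse has norm at most $1/\mu$. We define
\begin{gather*}
\Omega(a)=\frac1\pi\int_0^\infty\mathcal T(a)(\mathcal T(a)+\mu)^{-1}\frac{d\mu}{\sqrt\mu},\\
m(a)=\Lambda_a^{-1}\int_1^2(\mathcal T(a)+\mu)^{-1}d\mu,\qquad B(a)=\pa_z\,m(a):\ \mathfrak h\to L^2(I).
\end{gather*}
Since $\|\mathcal T(\mathcal T+\mu)^{-1}\|\lesssim\min(1,1/\mu)$, all three operators are bounded and holomorphic in $\Re a>0$, and $\Omega(\bar a)=\Omega(a)^*$. For $a>0$ we have $\Omega(a)=\mathcal T(a)^{1/2}$. So $\Omega$ acts at the wave vector $k$ as $\Omega(|k|^2)$.

\begin{lemma}\label{lem:Om}
\begin{itemize}
\item[(1)] If $\Re a>0$ and $\Im a\ge0$, then
\[
\iota\Im(\Omega(a)\phi,\phi)\ge\frac{\Im a}{\pi}\max\big\{\|B(a)\phi\|_{L^2}^2,\ \|B(\bar a)\phi\|_{L^2}^2\big\}.
\]
\item[(2)] If $a>0$, then $m(a)$ commutes with $\Omega(a)$. It is invertible on the range of $\mathbf 1_{[0,4\lambda^2]}(\Lambda_a)$, and the inverse has norm $\lesssim\lambda^2$.
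\end{itemize}
\end{lemma}

\begin{proof}
Let $\phi_\mu=(\mathcal T(a)+\mu)^{-1}\phi$. From $\mathcal T(\mathcal T+\mu)^{-1}=1-\mu(\mathcal T+\mu)^{-1}$ we get
\[
\Im\big(\mathcal T(\mathcal T+\mu)^{-1}\phi,\phi\big)=-\mu\Im\big(\phi_\mu,(\mathcal T+\mu)\phi_\mu\big)=\mu\Im(\mathcal T\phi_\mu,\phi_\mu).
\]
Lemma \ref{lem:T} then gives, for every $a$ with $\Re a>0$,
\begin{equation}\label{eq:ImOm}
\iota\Im(\Omega(a)\phi,\phi)=\frac{\Im a}\pi\int_0^\infty\sqrt\mu\,\big\|\pa_z\Lambda_a^{-1}(\mathcal T(a)+\mu)^{-1}\phi\big\|_{L^2}^2\,d\mu .
\end{equation}
By the Cauchy--Schwarz inequality on $[1,2]$, the integral is at least $\|B(a)\phi\|_{L^2}^2$. Replacing $a$ by $\bar a$ changes the sign of both $\Im a$ and the left-hand side. So the same bound holds with $B(\bar a)$, and (1) follows.

For $a>0$ all the operators are functions of the self-adjoint operator $\Lambda_a$. Since $0\le\mathcal T(a)\le f^2+V_+$, we have $m(a)\ge(f^2+V_+ +2)^{-1}\Lambda_a^{-1}$. This proves (2).
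\end{proof}

\section{Uniform estimate of the resolvent kernel}

We state the estimate abstractly, because it will be applied to a pair of waves. The variable $s$ plays the role of the wave number and $\tau$ that of the frequency.

\begin{proposition}\label{prop:kernel}
Let $\mathcal K,\mathcal K'$ be separable Hilbert spaces, $s_0\in\R$ and $\rho,\gamma>0$. Let $\mathsf H(s):\mathcal K\to\mathcal K$ and $\mathsf A(s):\mathcal K\to\mathcal K'$ be bounded operators, holomorphic near the disc $|s-s_0|\le\rho$, with $\mathsf H(\bar s)=\mathsf H(s)^*$. Suppose that in the upper half of the disc
\begin{equation}\label{hyp:Im}
\Im(\mathsf H(s)\phi,\phi)\ge\gamma\,\Im s\,\max\big\{\|\mathsf A(s)\phi\|^2,\ \|\mathsf A(\bar s)\phi\|^2\big\}\qquad(\phi\in\mathcal K).
\end{equation}
Put $\chi(s)=1-(s-s_0)^2/\rho^2$. Then the kernel
\[
\mathsf K(\tau)=\int_{s_0-\rho}^{s_0+\rho}\chi(s)\,\mathsf A(s)(\mathsf H(s)-\tau)^{-1}\mathsf A(s)^*\,ds
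\]
satisfies $\|\mathsf K(\tau)\|\le2\pi/\gamma$ for all $\tau\notin\R$. Moreover, for every $F\in L^2(\R;\mathcal K)$ supported in $|s-s_0|\le\rho/2$,
\begin{equation}\label{est:smooth}
\int_\R\Big\|\int\mathsf A(s)e^{it\mathsf H(s)}F(s)\,ds\Big\|^2dt\le\frac{16\pi}{3\gamma}\int\|F(s)\|^2ds .
\end{equation}
\end{proposition}

\begin{proof}
Since $\mathsf K(\bar\tau)=\mathsf K(\tau)^*$, we may assume $\Im\tau<0$. On the closed upper half-disc the imaginary part of $\mathsf H(s)-\tau$ is at least $|\Im\tau|$, so this operator is invertible. The function
\[
\chi(s)\,\mathsf A(s)(\mathsf H(s)-\tau)^{-1}\mathsf A(\bar s)^*
\]
is therefore holomorphic near the half-disc, and we may move the integral to the upper semicircle.

Fix $s$ on the semicircle with $\Im s>0$, and let $g\in\mathcal K'$. Put $\phi=(\mathsf H(s)-\tau)^{-1}\mathsf A(\bar s)^*g$ and $\beta=\max\{\|\mathsf A(s)\phi\|,\|\mathsf A(\bar s)\phi\|\}$. By \eqref{hyp:Im},
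\[
\gamma\,\Im s\,\beta^2\le\Im\big((\mathsf H(s)-\tau)\phi,\phi\big)=\Im\big(g,\mathsf A(\bar s)\phi\big)\le\|g\|\,\beta .
\]
Hence $\|\mathsf A(s)(\mathsf H(s)-\tau)^{-1}\mathsf A(\bar s)^*\|\le(\gamma\Im s)^{-1}$. On the semicircle $|\chi(s)|=2\Im s/\rho$, and its length is $\pi\rho$. This gives $\|\mathsf K(\tau)\|\le2\pi/\gamma$.

We now use Kato's theorem on smooth operators \cite{Kat}, \cite[Theorem XIII.25]{RS}. It states that, for $\mathbf H$ self-adjoint and $\mathbf A$ bounded,
\[
\int_\R\|\mathbf Ae^{it\mathbf H}F\|^2dt\le\sup_{\tau\notin\R}\big\|\mathbf A\big[(\mathbf H-\tau)^{-1}-(\mathbf H-\bar\tau)^{-1}\big]\mathbf A^*\big\|\,\|F\|^2 .
\]
On $L^2((s_0-\rho,s_0+\rho);\mathcal K)$ take $(\mathbf HF)(s)=\mathsf H(s)F(s)$ and $\mathbf AF=\int\chi^{1/2}\mathsf AF\,ds$. Then $\mathbf A(\mathbf H-\tau)^{-1}\mathbf A^*=\mathsf K(\tau)$, so the supremum is at most $4\pi/\gamma$. Apply the inequality to $\chi^{-1/2}F$. Since $\chi\ge3/4$ on the support of $F$, we obtain \eqref{est:smooth}.
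\end{proof}

\section{Proof of the frequency-localized estimate}

\subsection{A bilinear estimate}

\begin{lemma}\label{lem:bil}
Let $g_1,g_2$ be $(\kappa,\lambda)$-localized and $\ell>0$. Suppose that $\hat g_1$ is supported in $\ell\le k_1\le16\ell$ and $\hat g_2$ in $\ell\le-k_1\le16\ell$. Then $\phi_j=e^{it\Omega}g_j$ satisfy
\[
\|\phi_1\phi_2\|_{L^2(\R;L^\infty)}\lesssim\kappa\lambda^2\|g_1\|_{L^2}\|g_2\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Define
\[
n_j(t,x_1)=\|\phi_j(t,x_1,\cdot)\|_{L^2(dx_2dz)},\qquad d_j(t,x_1)=\|\pa_z\phi_j(t,x_1,\cdot)\|_{L^2(dx_2dz)} .
\]

\emph{Step 1.} We claim that
\begin{equation}\label{est:flux}
\iint\big(d_1^2n_2^2+n_1^2d_2^2\big)\,dx_1\,dt\lesssim\ell^{-1}\lambda^4\|g_1\|_{L^2}^2\|g_2\|_{L^2}^2 .
\end{equation}
By the reflection $x_1\to-x_1$, it suffices to treat the first term. That term is the squared $L^2$ norm, in all six variables, of
\[
\pa_z\phi_1(t,x_1,x_2,z)\,\phi_2(t,x_1,x_2',z').
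\]
Take the Fourier transform $(x_1,x_2,x_2')\to(\xi,k_2,k_2')$ and fix the dual variables. Put
\[
a_1(s)=s^2+k_2^2,\qquad a_2(s)=(s-\xi)^2+(k_2')^2 .
\]
Up to a constant, the transform equals
\[
\int\pa_ze^{it\Omega(a_1)}\hat g_1(s,k_2)\otimes e^{it\Omega(a_2)}\hat g_2(\xi-s,k_2')\,ds
=\int\mathsf A(s)e^{i\iota t\mathsf H(s)}F(s)\,ds .
\]
Here $\mathcal K=\mathfrak h\otimes\mathfrak h$, $\mathcal K'=L^2(I)\otimes\mathfrak h$, and
\begin{gather*}
\mathsf H(s)=\iota\big(\Omega(a_1)\otimes1+1\otimes\Omega(a_2)\big),\qquad\mathsf A(s)=B(a_1)\otimes1,\\
F(s)=m(a_1)^{-1}\hat g_1(s,k_2)\otimes\hat g_2(\xi-s,k_2').
\end{gather*}
We have used Lemma \ref{lem:Om}(2), which also gives
\begin{equation}\label{est:F}
\|F(s)\|\lesssim\lambda^2\|\hat g_1(s,k_2)\|_{\mathfrak h}\|\hat g_2(\xi-s,k_2')\|_{\mathfrak h}.
\end{equation}

The function $F$ is supported in the interval where both $s$ and $s-\xi$ belong to $[\ell,16\ell]$. Cut this interval into at most $60$ pieces of length at most $\ell/4$. Let $s_0$ be a point of one piece and let $\rho=\ell/2$. On the disc $|s-s_0|\le\rho$, both $s$ and $s-\xi$ have real part at least $\ell/2$ and argument in $[-\pi/6,\pi/6]$. Hence $\Re a_j>0$ on the disc, and $\Im a_j\ge\ell\,\Im s$ on its upper half, for $j=1,2$. This is where the opposite signs of $k_1$ on the two supports are used.

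By Lemma \ref{lem:Om}(1), the second summand of $\mathsf H(s)$ has nonnegative imaginary part there, and the first one gives \eqref{hyp:Im} with $\gamma=\ell/\pi$. Apply \eqref{est:smooth} on each piece, insert \eqref{est:F}, and integrate in $(\xi,k_2,k_2')$. This proves \eqref{est:flux}.

\emph{Step 2.} Since $\phi_j$ is an $H_0^1$ function of $z$, we have $\sup_z\int|\phi_j|^2dx_2\le2n_jd_j$. Bernstein's inequality in $x_2$ then gives
\[
\sup_{x_2,z}|\phi_j(t,x_1,x_2,z)|^2\lesssim\kappa\,n_jd_j .
\]
The product $\phi_1\phi_2$ has $x_1$-frequencies in $[-15\ell,15\ell]$. By Bernstein's inequality in $x_1$,
\[
\|\phi_1\phi_2(t)\|_{L^\infty}^2\lesssim\ell\kappa^2\int n_1d_1n_2d_2\,dx_1\le\ell\kappa^2\int\big(d_1^2n_2^2+n_1^2d_2^2\big)\,dx_1 .
\]
Integrating in $t$ and using \eqref{est:flux} finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:loc}}
After a finite decomposition and a rotation, we may assume that $\arg k\in[0,1)$ on the support of $\hat g$. For a dyadic interval $J\subset[0,1)$ of length $\theta$, let $g_J$ be the part of $g$ with $\arg k\in J$. It is again $(\kappa,\lambda)$-localized. Put $\phi=e^{it\Omega}g$ and $\phi_J=e^{it\Omega}g_J$. The horizontal Fourier support of $\phi_J$ has area $\lesssim\theta\kappa^2$. Hence, by Bernstein's inequality and \eqref{eq:form},
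\begin{equation}\label{est:Bern}
\|\phi_J(t)\|_{L^\infty}^2\lesssim\theta\kappa^2\|\phi_J\|_{L^2}\|\pa_z\phi_J\|_{L^2}\lesssim\theta\kappa^2\lambda\|g_J\|_{L^2}^2 .
\end{equation}

Call two dyadic intervals of the same length \emph{close} if they are equal or adjacent. Write $J\sim J'$ if $J,J'$ are not close but their parents are. Each $J$ has at most three such partners. Expanding the square generation by generation, we obtain
\begin{equation}\label{eq:Whitney}
\phi^2=\sum_{\theta=2^{-n},\ n\ge2}\ \ \sum_{J\sim J',\ |J|=\theta}\phi_J\phi_{J'} .
\end{equation}
Indeed, the remainder after the generation $\theta$ is the sum over close pairs of length $\theta$. By \eqref{est:Bern} it is $O(\theta\kappa^2\lambda\|g\|_{L^2}^2)$, uniformly in $(t,x,z)$.

Let $J\sim J'$ have length $\theta\le1/4$. The gap between them has length $\theta$ or $2\theta$. Rotate the plane so that the midpoint of the gap points along the $k_2$-axis. The two sectors then lie on opposite sides of that axis, at angles between $\theta/2$ and $2\theta$. So Lemma \ref{lem:bil} applies with $\ell=\kappa\theta/4$. Combining it with \eqref{est:Bern} by H\"older's inequality in time, we get
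\[
\|\phi_J\phi_{J'}\|_{L^{r/2}L^\infty}\lesssim(\kappa\lambda^2)^{4/r}(\theta\kappa^2\lambda)^{1-4/r}\|g_J\|_{L^2}\|g_{J'}\|_{L^2}.
\]
For fixed $\theta$, orthogonality gives $\sum_{J\sim J'}\|g_J\|_{L^2}\|g_{J'}\|_{L^2}\le3\|g\|_{L^2}^2$. Since $r>4$, the factors $\theta^{1-4/r}$ are summable. It follows from \eqref{eq:Whitney} that
\[
\|\phi\|_{L^rL^\infty}^2\lesssim\kappa^{2-4/r}\lambda^{1+4/r}\|g\|_{L^2}^2 ,
\]
which is the desired estimate. \qed

\appendix
\section{Bounds on the geostrophic projection}

\begin{proof}[Proof of Lemma \ref{lem:Pi}]
(1) For $U=Y[\varphi]$ we have $w=0$ and $fe_3\times u+N^2\zeta e_3=-f\nabla\varphi$, so $LU=0$. Conversely, $LU=0$ means that $w=0$ and $(fv^\perp,N^2\zeta)=-\nabla p$ with $\nabla p\in L^2$. If $f>0$, then $U=Y[p/f]$. If $f=0$, then $\zeta$ does not depend on $x$ and so vanishes, while $\dv_hv=0$.

In both cases, restricting $k$ to an annulus approximates $U$ in $L^2$ by fields $Y[\psi]$ with $\psi,\nabla_h\psi,f\pa_z\psi\in L^2$. Such a $\psi$ can be approximated in these norms by elements of $C_c^\infty(\overline D)$. Finally,
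\begin{equation}\label{eq:pair}
\langle U,Y[\varphi]\rangle=\int_D\big(v\cdot\nabla_h^\perp\varphi-f\zeta\pa_z\varphi\big).
\end{equation}
For $\varphi\in C_c^\infty(D)$ this is the distribution $-q$ applied to $\varphi$. Hence $U$ and $\Pi U$ have the same $q$.

(2) If $f=0$, then $\Pi U=(\nabla_h^\perp\Delta_h^{-1}\curl_hv,0,0)$, and the assertion is clear. Let $f>0$, $U\in X^j$ with $j\in\{2,3\}$, and $\Pi U=Y[\psi]$. Since $\Pi$ commutes with horizontal translations, $\|\nabla_h^i\nabla\psi\|_{L^2}\lesssim\|U\|_{H^j}$ for $i\le j$. By (1),
\begin{equation}\label{eq:ell}
\pa_z(f^2N^{-2}\pa_z\psi)=q-\Delta_h\psi .
\end{equation}
Induction on the number of vertical derivatives gives $\|\nabla\psi\|_{H^j}\lesssim\|U\|_{H^j}$.

Now apply \eqref{eq:pair} to $U-\Pi U$ with $\varphi\in C_c^\infty(\overline D)$ and integrate by parts. Only the boundary term remains, so $U$ and $\Pi U$ have the same trace of $\zeta$. Thus $\pa_z\psi=0$ on $\pa D$, which gives both boundary conditions of $X^2$ for $Y[\psi]$.

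(3) In the variable $y=f^{-1}\int_0^zN$, equation \eqref{eq:ell} becomes the Neumann problem
\[
(\Delta_h+\pa_y^2)\psi=F:=q+(\pa_y\log N)\,\pa_y\psi .
\]
Extend $\psi$ and $F$ evenly across the walls. By (2) and the embedding $H^2\subset C^{1/2}$, we have $\|F\|_{C^{1/2}}\lesssim\|U\|_{H^3}$. The Littlewood--Paley blocks $P_n$, $n\ge0$, satisfy
\[
2^n\|P_n\nabla\psi\|_{L^\infty}+\|P_n\nabla^2\psi\|_{L^\infty}\lesssim\min\big\{\|F\|_{L^\infty},\ 2^{-n/2}\|U\|_{H^3}\big\}.
\]
By Bernstein's inequality, the frequencies below a fixed $2^{n_0}$ contribute at most $C_{n_0}\|U\|_{L^2}$ to $\|\nabla\psi\|_{W^{1,\infty}}$. In particular,
\[
\|\nabla\psi\|_{L^\infty}\le C_{n_0}\|U\|_{L^2}+C2^{-n_0}\big(\|q\|_{L^\infty}+\|\nabla\psi\|_{L^\infty}\big).
\]
Choosing $n_0$ large gives $\|\nabla\psi\|_{L^\infty}+\|F\|_{L^\infty}\lesssim\|U\|_{L^2}+\|q\|_{L^\infty}$. We then sum the blocks of $\nabla^2\psi$, using the first bound for $2^{n/2}\le e+\|U\|_{H^3}$ and the second bound otherwise. This proves (3).
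\end{proof}

\end{document}
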